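\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{url}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[The Lind-Lehmer problem for the Heisenberg group]{The Lind-Lehmer problem for the discrete Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Group determinant, Heisenberg group, Lehmer's problem, Lind-Lehmer constant, Mahler measure, torsion growth}
\subjclass[2020]{Primary: 11R06, 11C20; Secondary: 11B37, 15B36, 20C07, 37B40, 46L10}

\begin{document}

\begin{abstract}
Mossinghoff and Pinner proposed a Mahler measure for the discrete Heisenberg group: the limit of the normalized logarithmic group determinants over the Heisenberg groups of order $p^3$.
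We show that Lehmer's problem has a negative answer for this measure.
In fact, for every real algebraic number $\beta\geq 1$, integral or not, there is a polynomial with integer coefficients whose measure is exactly $\log\beta$.
The proof rests on an identity which expresses the power sums of the roots of any monic polynomial as Heisenberg determinants.

The same values occur for every non-abelian group of unitriangular integer matrices and for $\mathrm{SL}_d(\Z)$ with $d\geq 3$. We also show that there is no Lehmer gap along any $\ell$-adic congruence tower of the Heisenberg group, and we compare the limit measure with entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\{g_1,\ldots,g_k\}$ be a finite group. An element $F=\sum_{g\in G}a_g g$ of the group ring $\Z[G]$ has an \textit{integer group determinant} and an associated logarithmic measure,
$$ M_G(F)=\det\left(a_{g_ig_j^{-1}}\right),\qquad m_G(F)=\frac{1}{|G|}\log|M_G(F)|. $$
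When $G$ is abelian this is Lind's generalization of the Mahler measure \cite{Lind}. The \textit{Lind-Lehmer problem} asks for
\begin{equation}\label{LL}
\lambda(G):=\inf\{m_G(F)\; :\; F\in\Z[G],\; m_G(F)>0\};
\end{equation}
see \cite{dilum,dihedral,MP} for the elementary abelian, dihedral and finite Heisenberg groups.

The classical measure is a limit of these finite ones. Write $\Z_n$ for the cyclic group of order $n$, and let $p$ denote a prime. If $F\in\Z[x^{\pm1}]$ and $F(1)\neq0$, then Gelfond's bound for linear forms in two logarithms gives
\begin{equation}\label{classical}
\lim_{p\to\infty}m_{\Z_p}(F)=m(F):=\int_0^1\log|F(e^{2\pi i\theta})|\,d\theta.
\end{equation}
Dimitrov \cite{Dimitrov} proved the corresponding statement for $\Z_p^r$ and the Mahler measure in $r$ variables.
Lehmer \cite{Lehmer} came to his problem by way of the circulant determinants $M_{\Z_p}(F)$. He asked whether their exponential growth rate can be positive yet arbitrarily small, that is, whether $\lambda(\Z)=0$. The expected answer is no, and no positive value is known below his $\log 1.17628\ldots$\,. The values \eqref{classical} are subject to strong restrictions: $e^{m(F)}$ is an algebraic integer which exceeds the moduli of its other conjugates, and Dobrowolski \cite{Dobrowolski} showed that a positive value in degree $d\geq3$ satisfies
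\begin{equation}\label{Dob}
m(F)\gg\left(\frac{\log\log d}{\log d}\right)^3.
\end{equation}
We refer to \cite{Smyth} for a survey.

Our subject is the discrete Heisenberg group
$$ H=\langle x,y,z\; :\; xz=zx,\; yz=zy,\; yx=xyz\rangle, $$
the group of upper unitriangular $3\times3$ integer matrices. Its reduction mod $n$ is the group $H_n$ of order $n^3$, with the extra relations $x^n=y^n=z^n=1$. Mossinghoff and Pinner \cite{MP} solved the Lind-Lehmer problem for $H_p$ with $p$ odd. In analogy with \eqref{classical}, they proposed \cite[\S5.1]{MP} to measure $F\in\Z[H]$ by
\begin{equation}\label{defmH}
m_H(F):=\lim_{p\to\infty}m_{H_p}(F).
\end{equation}
We regard $m_H(F)$ as defined when $M_{H_p}(F)\neq0$ for all large $p$ and the limit exists, and we define $\lambda(H)$ by \eqref{LL}, using those $F$. For the two other infinite non-abelian groups considered in \cite{MP}, both of dihedral type, it is observed there that a gap for the classical measure implies a gap for the new one. The case of $H$ was left open.

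A second extension of the Mahler measure to $\Z[H]$ is the logarithm $h(F)$ of the Fuglede-Kadison determinant, which is also the entropy of an algebraic dynamical system \cite{Deninger,LiThom,LindSchmidt}. Lehmer's problem for this invariant is discussed by L\"uck \cite{Luck}. Deninger and Schmidt \cite{DS} showed that the finite measures converge to $h(F)$ when $F$ is invertible in $\ell^1(H)$. In general they need not. Boschheidgen \cite{Boschheidgen} found that
\begin{equation}\label{deft}
t:=(1-y)x
\end{equation}
acts nilpotently on a large part of $\C[H_{\ell^k}]$ for an odd prime $\ell$. Kammeyer \cite{Kammeyer} recently used this to disprove L\"uck's determinant approximation conjecture, showing that
$$ m_{H_{3^k}}(1-2t)\leq\tfrac13\log5<\log2=h(1-2t). $$
(Both papers use other generators.) At prime level the same nilpotence gives $m_H(1-2t)=0$. These are the results closest to ours, and the element $t$ is our starting point. They show that $m_H$ and $h$ differ, but do not say which positive values $m_H$ takes.

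We show that
\begin{equation}\label{summary}
\{m_H(F)\; :\; F\in\Z[H]\}\;\supseteq\;\{\log\beta\; :\; \beta\in\overline{\Q}\cap\R,\;\beta\geq1\},
\end{equation}
and hence that
$$ \lambda(H)=0. $$
Since a non-zero integer has modulus at least $1$, this determines all the algebraic values of $e^{m_H(F)}$. None of the classical restrictions survives. For instance, there is a fixed integer polynomial whose $H_p$ determinants have modulus $(1+10^{-100})^{p^3+O(p^2)}$. These statements concern the limit \eqref{defmH}. They do not decide the classical Lehmer problem, or its analogue for $h$.

The plan of the paper is as follows.
Section~\ref{secRoot} constructs commutative polynomials with a prescribed dominant root, which we need in order to reach every algebraic number in \eqref{summary}.
Section~\ref{secH} states our results for $H$ and gives an explicit family of small measures.
The proofs are in Section~\ref{secProofs}.
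Section~\ref{secOther} treats other matrix groups and ends with some remarks and open questions.

\section{Polynomials with a dominant root}\label{secRoot}

A root of a monic integer polynomial is an algebraic integer, and it brings all of its conjugates with it. Both constraints can be evaded if we let the coefficients depend on a parameter $z$, and ask for dominance only when $|z|=1$.

\begin{theorem}\label{root}
Let $\beta>1$ be a real algebraic number. There exist a monic polynomial $P(T)$ with coefficients in $\Z[z^{\pm1}]$, a real number $r>1$, and a holomorphic function $\gamma$ on the disc $|z|<2$, such that
\begin{enumerate}
\item[(i)] $\gamma(0)=\beta$, and $|\gamma(z)|>r$ for all $|z|<2$;
\item[(ii)] when $|z|=1$, the number $\gamma(z)$ is a simple root of $P$, and all the other roots have modulus less than $r$.
\end{enumerate}
\end{theorem}

Negative powers of $z$ are essential here. Without them we could put $z=0$ and conclude that $\beta$ is an algebraic integer.

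Let $K=\Q(\beta)\subset\R$, with ring of integers $\OK$. We let $\sigma$ range over all the embeddings of $K$ in $\C$, write $\mathrm{id}$ for the given real one, and write $f^\sigma$ for the result of applying $\sigma$ to the coefficients of a polynomial $f$. Thus $\OK$ is a full lattice in the real vector space
$$ K_{\R}=\{(v_\sigma)_\sigma\; :\; v_\sigma\in\C,\; v_{\bar\sigma}=\overline{v_\sigma}\}. $$
Take an even integer $N>0$ with $N\beta\in\OK$. By Minkowski's convex body theorem there is a non-zero $a\in N\OK$ with $|\sigma(a)|<1$ for every $\sigma\neq\mathrm{id}$. The norm of $a$ has modulus at least $N$, so
\begin{equation}\label{defa}
|a|>1,\qquad |\sigma(a)|<1\;\;(\sigma\neq\mathrm{id}),\qquad a/2\in\OK,\qquad a\beta\in\OK.
\end{equation}
We first write $\beta^k/2$ in base $a$ with small digits. The rounding argument is a familiar one from numeration in Pisot bases.

\begin{lemma}\label{digits}
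There is a constant $C\geq1$ such that for every $k\geq1$ some $c_k\in\OK[u^{\pm1}]$ satisfies
$$ c_k(a)=\tfrac12\beta^k,\qquad |c_k^\sigma(u)|\leq Ck\quad\text{for all $\sigma$ and all $|u|=1$}. $$
\end{lemma}

\begin{proof}
Put $w=(a/2)(a\beta)^k\in\OK$, and let $\rho<1$ be the largest of $1/|a|$ and the $|\sigma(a)|$ with $\sigma\neq\mathrm{id}$. On the unit circle, geometric series give
$$ \frac{\sigma(w)}{u-\sigma(a)}=\sum_{j\in\Z}v_{j,\sigma}u^j,\qquad |v_{j,\sigma}|\leq|\sigma(w)|\rho^{|j|-1}. $$
Each vector $(v_{j,\sigma})_\sigma$ lies in $K_\R$. So there are $n_j\in\OK$ with $|v_{j,\sigma}-\sigma(n_j)|\leq R$ for all $\sigma$, where $R$ depends only on $K$. The $|\sigma(w)|$ grow at most exponentially with $k$, so we can choose a positive integer $J=O(k)$ with $|\sigma(w)|\rho^J\leq1$ for all $\sigma$. Set
$$ c_k(u)=u^{-k-1}\Big(w-(u-a)\sum_{|j|\leq J}n_ju^j\Big). $$
Then $c_k(a)=a^{-k-1}w=\beta^k/2$, and for $|u|=1$,
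\begin{align*}
|c_k^\sigma(u)|&\leq|u-\sigma(a)|\Big(\sum_{|j|\leq J}|v_{j,\sigma}-\sigma(n_j)|+\sum_{|j|>J}|v_{j,\sigma}|\Big)\\
&\leq(1+|a|)\Big((2J+1)R+\frac{2}{1-\rho}\Big)=O(k).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{root}]
Fix $k\geq2$ with $2Ck<\beta^{k-1}$, and let
$$ S(T,u)=T^k-c_{k-1}(u)T-c_k(u). $$
At $u=a$ we have $S(\beta s,a)=\frac12\beta^k(2s^k-s-1)$, and $s=1$ is a simple root. Any root with $|s|\geq1$ satisfies
$$ 2|s|\leq2|s|^k=|s+1|\leq|s|+1, $$
which forces $s=1$. Hence $\beta$ is a simple root of $S(T,a)$, and the other roots have smaller modulus. On the other hand, if $|u|=1$ then a root of $S^\sigma(T,u)$ with $|T|\geq1$ has $|T|^{k-1}\leq2Ck$, by Lemma~\ref{digits}.

Choose $r$ with $1<r<\beta$ that exceeds both $(2Ck)^{1/(k-1)}$ and the moduli of the roots of $S(T,a)$ other than $\beta$. By continuity of roots and compactness, there is a $\delta$ with $0<\delta<1$ and $|a|>1+2\delta$ for which the following hold.
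\begin{enumerate}
\item[(a)] If $1-\delta<|u|<1+\delta$, then for every $\sigma$ all the roots of $S^\sigma(T,u)$ have modulus less than $r$.
\item[(b)] If $|u-a|<\delta$, then $S(T,u)$ has a simple root $\tau(u)$ of modulus greater than $r$, and its other roots have modulus less than $r$.
\end{enumerate}
The function $\tau$ is holomorphic, and $\tau(a)=\beta$.

We now make $u$ an algebraic function of $z$, with one branch near $a$ and all the others near the unit circle. Let
$$ E(u,z)=u^\nu(u-a)-z, $$
where the positive integer $\nu$ is so large that, for every $\sigma$,
\begin{align*}
|u^\nu(u-\sigma(a))|&<1\quad\text{for }|u|\leq1-\delta,\\
|u^\nu(u-\sigma(a))|&>2\quad\text{for }|u|=1+\delta,\\
|u^\nu(u-a)|&>2\quad\text{for }|u-a|=\delta.
\end{align*}
Suppose that $|z|<2$, and apply Rouch\'e's theorem. For $\sigma\neq\mathrm{id}$, all $\nu+1$ roots of $E^\sigma(u,z)$ lie in $|u|<1+\delta$. For $\sigma=\mathrm{id}$, there are $\nu$ roots in that disc and one root $u_0(z)$ in $|u-a|<\delta$. The function $u_0$ is holomorphic, and $u_0(0)=a$. By (b), the function $\gamma(z)=\tau(u_0(z))$ satisfies (i). When $|z|=1$, the first of the three inequalities shows that no $E^\sigma$ has a root in $|u|\leq1-\delta$. So in that case every root apart from $u_0(z)$ lies in the annulus of (a).

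The ring $\mathscr R=\OK[z^{\pm1}][u]/(E)$ is a free module of finite rank over $\Z[z^{\pm1}]$. The element $u$ divides $z$, so it is a unit of $\mathscr R$, and we may view $S$ as a monic polynomial in $\mathscr R[T]$. Let $P(T)$ be its norm to $\Z[z^{\pm1}][T]$, that is, the determinant of multiplication by $S$. Then $P$ is monic, and at each complex $z\neq0$,
$$ P(T)=\prod_\sigma\;\prod_{E^\sigma(u,z)=0}S^\sigma(T,u), $$
with the roots $u$ counted according to multiplicity. When $|z|=1$, one factor is covered by (b) and all the others by (a). This gives (ii).
\end{proof}

\section{The discrete Heisenberg group}\label{secH}

Let $n\geq1$, let $\zeta$ be an $n$th root of unity, and let $\eta$ be a non-zero complex number. We define a representation $\phi_{\zeta,\eta}$ of $H$ on $\C^n$, with basis vectors $e_j$ indexed mod $n$, by
\begin{equation}\label{rep}
xe_j=e_{j+1},\qquad ye_j=\eta\zeta^je_j,\qquad ze_j=\zeta e_j.
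\end{equation}
When $\zeta$ has order exactly $n$, and $F=F(x,y,z)$ is in $\Z[H]$, we write
$$ D_F(\zeta):=\det\phi_{\zeta,1}(F). $$
In particular $D_F(1)=F(1,1,1)$.

\subsection{The values of the $H$ measure}

The Frobenius factorization of the group determinant for $H_p$ is \cite[\S3.1]{MP}
\begin{equation}\label{Frob}
M_{H_p}(F)=M_1\prod_{\zeta^p=1,\,\zeta\neq1}D_F(\zeta)^p,\qquad M_1=\prod_{\xi^p=\eta^p=1}F(\xi,\eta,1).
\end{equation}
Suppose that $F(1,1,1)=1$. The augmentation ideal of $\mathbb F_p[H_p]$ is nilpotent, so $M_{H_p}(F)\equiv1\bmod p$, and no factor in \eqref{Frob} vanishes. In particular $M_1$ is a non-zero integer which is a product of $p^2$ bounded factors. Therefore
\begin{equation}\label{reduce}
\log|M_{H_p}(F)|=p\sum_{\zeta^p=1,\,\zeta\neq1}\log|D_F(\zeta)|+O(p^2).
\end{equation}
Here and below the implied constants may depend on $F$.

The circulant determinants of a monic polynomial with roots $\alpha_i$ are the products $\pm\prod(1-\alpha_i^n)$, and every root outside the unit circle contributes to their growth. Over $H$ we can obtain sums as well as products. For a monic $P(T)$ with coefficients in $\Z[z^{\pm1}]$, write
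$$ P(T)=\prod_i(T-\alpha_i),\qquad P^*(T)=\prod_i(1-\alpha_iT),\qquad s_n(P;z)=\sum_i\alpha_i^n. $$
The coefficients of $P^*$ and the power sums $s_n(P;z)$ lie in $\Z[z^{\pm1}]$. We allow $P=1$. Given two such polynomials $P$ and $Q$, define $f$ and $g$ by
$$ P^*(T)=1+Tf(T),\qquad Q^*(T)=1+Tg(T), $$
and with $t=(1-y)x$ as in \eqref{deft}, put
\begin{equation}\label{defF}
F_{P,Q}:=1+xf(t)-yxg(t)\in\Z[H].
\end{equation}

\begin{theorem}\label{trace}
Let $F=F_{P,Q}$. For every $n\geq1$ and every primitive $n$th root of unity $\zeta$,
$$ D_F(\zeta)=1-s_n(P;\zeta)+s_n(Q;\zeta). $$
\end{theorem}

If one root dominates, then it alone controls the growth of a power sum. Combining Theorems~\ref{root} and~\ref{trace} in this way gives our main result.

\begin{theorem}\label{main}
For every real algebraic number $\beta\geq1$ there is an $F$ in $\Z[H]$ such that $M_{H_p}(F)\neq0$ for all primes $p$ and
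$$ \log|M_{H_p}(F)|=p^3\log\beta+O(p^2). $$
In particular, $m_H(F)=\log\beta$.
\end{theorem}

This settles the Lind-Lehmer problem for the measure \eqref{defmH}.

\begin{corollary}\label{lehmer}
We have $\lambda(H)=0$, and the values of $m_H$ are dense in $[0,\infty)$. An algebraic number has the form $e^{m_H(F)}$ with $F\in\Z[H]$ if and only if it is real and at least $1$.
\end{corollary}

The entropy behaves differently: it still sees all of the roots.

\begin{theorem}\label{entropy}
If $P\in\Z[T]$ is monic, then $h(F_{P,1})=m(P)$.
\end{theorem}

One might hope to restore the gap by replacing the groups $H_p$ in \eqref{defmH} with a nested sequence of quotients $H_{\ell^k}$. This fails for every prime $\ell$.

\begin{theorem}\label{tower}
Let $\ell$ be a prime, let $L\geq1$ be a power of $\ell$, and let $b\geq2$ be an integer. Then the polynomial
$$ F=1-b\Big(\prod_{i=0}^{L-1}(1-z^iy^L)\Big)x $$
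has $M_{H_{\ell^k}}(F)\neq0$ for all $k$, and
$$ \lim_{k\to\infty}m_{H_{\ell^k}}(F)=\frac{\log b}{(\ell+1)L}. $$
For each fixed $\ell$ these limits are dense in $[0,\infty)$.
\end{theorem}

The case $L=1$, $b=2$ is Kammeyer's polynomial, and the factor $1/(\ell+1)$ agrees with Boschheidgen's count of the zero eigenvalues of $t$ \cite[Theorem~1.2]{Boschheidgen}.

\subsection{An explicit family}

Small measures can be written down without using Section~\ref{secRoot}. For $d\geq3$, let $\theta_d>1$ be the positive root of $T^d-T-1$, and let
$$ F_d=1-x\big((1-y)x\big)^{d-2}-x\big((1-y)x\big)^{d-1}. $$

\begin{theorem}\label{explicit}
For every $d\geq3$,
$$ 0<m_H(F_d)=\log\theta_d<\frac{\log2}{d-1},\qquad h(F_d)=m(T^d-T-1). $$
\end{theorem}

\begin{proof}
We have $F_d=F_{P,1}$ with $P=T^d-T-1$, and $F_d(1,1,1)=1$. A root $\alpha$ of $P$ satisfies $|\alpha|^d\leq|\alpha|+1$, with equality only if $\alpha>0$. So the simple root $\theta_d$ is strictly larger in modulus than the others. By Theorem~\ref{trace},
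$$ D_{F_d}(\zeta)=1-\sum_{P(\alpha)=0}\alpha^p=-\theta_d^p(1+o(1)) $$
for each primitive $p$th root of unity $\zeta$, and \eqref{reduce} gives $m_H(F_d)=\log\theta_d$. The upper bound comes from $\theta_d^{d-1}=1+1/\theta_d<2$, and the last assertion from Theorem~\ref{entropy}.
\end{proof}

For $d=3$ the power sums are the Perrin numbers, and $D_{F_3}(\zeta)=-2,-4,-6,-21$ for $p=3,5,7,11$. For $d=5$ we are already below Lehmer's value:
$$ m_H(F_5)=\log1.16730\ldots<\log1.17628\ldots\,. $$
In the standard form $\sum a_{ijk}x^iy^jz^k$, the polynomial $F_d$ has total degree $O(d^2)$. Hence no bound of the shape \eqref{Dob} holds for $m_H$. By contrast, $h(F_d)\geq\log1.32471\ldots$ for all $d$, by Smyth's bound for non-reciprocal polynomials (see \cite{Smyth}).

\section{Proof of Theorems~\ref{trace},~\ref{main},~\ref{entropy} and~\ref{tower}}\label{secProofs}

We use two identities in $\Z[H]$, both immediate from \eqref{deft} and \eqref{defF}:
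\begin{equation}\label{key}
yt=zty,\qquad (1-y)F_{P,Q}=P^*(t)-yQ^*(t).
\end{equation}
The first says that $t$ and $y$ satisfy the same relation as $x$ and $y$. The substitution $x\mapsto(1-y)x$, and its effect on $n$th powers at an $n$th root of unity, are well known as a quantum cluster mutation; see \cite{FG}. The second says that $F_{P,Q}$ becomes a binomial in $y$ after this substitution, once we multiply by $1-y$. As $1-y$ is singular in $\phi_{\zeta,1}$, we compute in $\phi_{\zeta,\eta}$ and let $\eta\to1$.

\begin{proof}[Proof of Theorem~\ref{trace}]
Let $\alpha_i$ and $\alpha_i'$ be the roots of $P$ and $Q$ at $z=\zeta$. Take $\eta\neq0$ with $Y:=\eta^n\neq1$, and let $H$ act on $\C^n$ by \eqref{rep}. Since $te_j=(1-\eta\zeta^{j+1})e_{j+1}$ and $\prod_{j=0}^{n-1}(1-\eta\zeta^j)=1-Y$, we have
$$ \phi_{\zeta,\eta}(t)^n=(1-Y)I_n,\qquad \det\phi_{\zeta,\eta}(1-y)=1-Y. $$
Let $v$ be an eigenvector of $t$, with eigenvalue $\mu$, so that $\mu^n=1-Y\neq0$. By the first identity in \eqref{key}, the vector $v_j=y^jv$ is an eigenvector of $t$ with eigenvalue $\zeta^{-j}\mu$. These eigenvalues are distinct for $0\leq j<n$, so $v_0,\ldots,v_{n-1}$ is a basis. Moreover $v_n=Yv_0$, and
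$$ \big(P^*(t)-yQ^*(t)\big)v_j=P^*(\zeta^{-j}\mu)v_j-Q^*(\zeta^{-j}\mu)v_{j+1}. $$
The determinant of this map is
$$ \prod_{j=0}^{n-1}P^*(\zeta^{-j}\mu)-Y\prod_{j=0}^{n-1}Q^*(\zeta^{-j}\mu). $$
This is clear for $n=1$, and for $n\geq2$ only the identity and one $n$-cycle contribute to the expansion. Now $\prod_j(1-\alpha\zeta^{-j}\mu)=1-\alpha^n\mu^n$ for any $\alpha$. Writing $\varepsilon=1-Y$, the second identity in \eqref{key} gives
\begin{align*}
\varepsilon\det\phi_{\zeta,\eta}(F)&=\prod_i(1-\varepsilon\alpha_i^n)-(1-\varepsilon)\prod_i\big(1-\varepsilon(\alpha_i')^n\big)\\
&=\varepsilon\big(1-s_n(P;\zeta)+s_n(Q;\zeta)\big)+O(\varepsilon^2)
\end{align*}
as $\varepsilon\to0$ with $n$ fixed. The determinant on the left is continuous in $\eta$. Dividing by $\varepsilon$ and letting $\eta\to1$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\beta=1$ take $F=1$. For $\beta>1$, let $P$, $r$ and $\gamma$ be as in Theorem~\ref{root}, and put $s=s_1(P;1)\in\Z$. Let $F=F_{P_0,Q_0}$, where
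$$ P_0=(T-1)^{\max\{-s,0\}}P,\qquad Q_0=(T-1)^{\max\{s,0\}}. $$
By Theorem~\ref{trace}, for $\zeta$ of order $n$,
$$ D_F(\zeta)=1+s-s_n(P;\zeta). $$
The case $n=1$ gives $F(1,1,1)=1$. So $M_{H_p}(F)\neq0$ for every $p$, and \eqref{reduce} applies.

Let $\kappa=r/\min_{|z|=1}|\gamma(z)|$, so that $\kappa<1$. Since $r>1$, part (ii) of Theorem~\ref{root} shows that
$$ D_F(\zeta)=-\gamma(\zeta)^p+O(r^p)=-\gamma(\zeta)^p\big(1+O(\kappa^p)\big), $$
uniformly over the primitive $p$th roots of unity. We substitute this in \eqref{reduce}, and add a term for $\zeta=1$ at a cost of $O(p^2)$. This gives
$$ \log|M_{H_p}(F)|=p^2\sum_{\zeta^p=1}\log|\gamma(\zeta)|+O(p^2). $$
By part (i), $\gamma$ has a holomorphic logarithm $\sum_{j\geq0}b_jz^j$ on $|z|<2$, with $b_0=\log\beta$ and $b_j=O((2/3)^j)$. Hence
$$ \frac1p\sum_{\zeta^p=1}\log|\gamma(\zeta)|=\operatorname{Re}\sum_{j\geq0}b_{jp}=\log\beta+O\big((2/3)^p\big), $$
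and the theorem follows.
\end{proof}

For Theorem~\ref{entropy} we need some standard facts. For $q=e^{2\pi i\theta}$, let $\mathscr N_\theta$ be the von Neumann algebra generated by unitaries $x$ and $y$ with $yx=qxy$, with the normalized trace $\operatorname{tr}$ that vanishes on $x^iy^j$ for $(i,j)\neq(0,0)$. We map $\Z[H]$ to $\mathscr N_\theta$ by $z\mapsto q$. The Fuglede-Kadison determinant of $V\in\mathscr N_\theta$ is $\Delta_\theta(V)=\exp\operatorname{tr}\log|V|$. Decomposing $\ell^2(H)$ under the centre gives, for $F\neq0$,
\begin{equation}\label{disint}
h(F)=\int_0^1\log\Delta_\theta(F)\,d\theta.
\end{equation}
Fix an irrational $\theta$ and write $\Delta=\Delta_\theta$. The function $\Delta$ is multiplicative and equals $1$ on unitaries \cite{FK}, and $\Delta(g(y))=e^{m(g)}$ for a non-zero polynomial $g$. By a theorem of Brown \cite{Brown}, for each $V$ there is a unique probability measure $\mu_V$, supported in the spectrum of $V$, such that
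\begin{equation}\label{brown}
\log\Delta(s-V)=\int\log|s-w|\,d\mu_V(w)\qquad\text{for all }s\in\C.
\end{equation}

\begin{lemma}\label{radial}
Let $V,W\in\mathscr N_\theta$ have non-zero determinants and satisfy $WV=qVW$. If the spectral radius of $V$ is at most $\Delta(V)$, then
$$ \Delta(s-V)=\max\{|s|,\Delta(V)\}\qquad\text{for all }s\in\C. $$
\end{lemma}

\begin{proof}
From $W(s-V)=(s-qV)W$ we get $\Delta(s-V)=\Delta(s-qV)$. So $\mu_V$ is invariant under rotation by $q$, and hence under all rotations. On its support $|w|\leq\Delta(V)$, while \eqref{brown} at $s=0$ says that $\log|w|$ has mean $\log\Delta(V)$. Thus $\mu_V$ is the uniform measure on the circle $|w|=\Delta(V)$, and Jensen's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
By \eqref{disint}, it is enough to show that $\Delta(F_{P,1})=e^{m(P)}$ for each irrational $\theta$. Rotation by $q^{\pm1}$ is uniquely ergodic, and for a non-zero polynomial $g$ the function $\log|g|$ is a decreasing limit of continuous functions on the circle. Hence, with either choice of sign,
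\begin{equation}\label{ergodic}
\limsup_{n\to\infty}\;\max_{|T|=1}\;\prod_{j=0}^{n-1}|g(q^{\pm j}T)|^{1/n}\leq e^{m(g)}.
\end{equation}
Since $t^n=\big(\prod_{j=0}^{n-1}(1-q^{-j}y)\big)x^n$, the spectral radius of $t$ is at most $1$. Also $\Delta(t)=\Delta(1-y)=1$. Lemma~\ref{radial}, with $V=t$ and $W=y$, gives $\Delta(1-\alpha t)=\max\{1,|\alpha|\}$ for all $\alpha\in\C$. So the element $U=y^{-1}P^*(t)$ has $\Delta(U)=e^{m(P)}$.

From $ty^{-1}=qy^{-1}t$ we get
$$ tU=qUt,\qquad U^n=y^{-n}\prod_{j=0}^{n-1}P^*(q^jt). $$
For each $\rho>1$, Cauchy's formula gives a constant $C_\rho$ with $\|g(t)\|\leq C_\rho\max_{|T|=\rho}|g(T)|$ for all polynomials $g$. By \eqref{ergodic}, the spectral radius of $U$ is then at most $e^{m(P^*(\rho T))}$. Letting $\rho\to1$, it is at most $e^{m(P)}=\Delta(U)$. We can therefore apply Lemma~\ref{radial} with $V=U$ and $W=t$. Since $(1-y)F_{P,1}=-y(1-U)$ by \eqref{key},
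$$ \Delta(F_{P,1})=\Delta(1-U)=\max\{1,e^{m(P)}\}=e^{m(P)}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
Put $n=\ell^k$. Inducing the characters of the abelian subgroup $\langle y,z\rangle$ shows that the regular representation of $H_n$ is the direct sum of the $n$-dimensional representations \eqref{rep}, taken over all pairs with $\zeta^n=\eta^n=1$. In each of these, $1-F$ acts as a weighted cyclic shift. If $\zeta$ has order $v$, then
$$ \det\phi_{\zeta,\eta}(F)=1-b^n\prod_{j=0}^{n-1}\prod_{i=0}^{L-1}(1-\zeta^{i+Lj}\eta^L)=1-b^n(1-\eta^{Lv})^{Ln/v}, $$
because $i+Lj$ runs through $0,1,\ldots,Ln-1$. This determinant is $1$ when $n\mid Lv$. Otherwise $v=n/(Ld)$, where $d>1$ is a power of $\ell$, and $\eta^{Lv}$ runs through the $d$th roots of unity, taking each value $n/d$ times. With $\varphi$ denoting Euler's function, we obtain
\begin{equation}\label{towersum}
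m_{H_n}(F)=\sum_{\substack{d=\ell,\ell^2,\ldots\\ Ld\leq n}}\frac{\varphi(n/(Ld))}{n}\cdot\frac{\log|A_{n,d}|}{nd},\qquad A_{n,d}=\prod_{\omega^d=1}\big(1-b^n(1-\omega)^{L^2d}\big).
\end{equation}
Each $A_{n,d}$ is a rational integer congruent to $1$ mod $b$. It is therefore non-zero, and so is $M_{H_n}(F)$. As $L^2d\leq Ln$,
$$ 0\leq\frac{\log|A_{n,d}|}{nd}\leq\log(2^{L+1}b),\qquad 0\leq\frac{\varphi(n/(Ld))}{n}\leq\frac1{Ld}. $$
For fixed $d$ and $k\to\infty$, these two quantities tend to $(1-1/d)\log b$ and $(1-1/\ell)/(Ld)$ respectively. By dominated convergence, the sum in \eqref{towersum} tends to
$$ \frac{\log b}{L}\Big(1-\frac1\ell\Big)\sum_{i\geq1}\big(\ell^{-i}-\ell^{-2i}\big)=\frac{\log b}{(\ell+1)L}. $$
Letting $b$ run through the powers of $2$ and $L$ through the powers of $\ell$ gives a dense set of limits.
\end{proof}

\section{Some other infinite groups}\label{secOther}

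We finish by carrying Theorem~\ref{main} over to other matrix groups, and by recording what it says about periodic points and homology.

\subsection{Groups of integer matrices}

For a subgroup $\Gamma$ of $\mathrm{GL}_d(\Z)$, let $\Gamma_p$ be its image mod $p$. As in \eqref{defmH}, put $m_\Gamma(F)=\lim_{p\to\infty}m_{\Gamma_p}(F)$ whenever this is defined, and define $\lambda(\Gamma)$ by \eqref{LL}.

\begin{theorem}\label{linear}
Suppose that $\Gamma\leq\mathrm{GL}_d(\Z)$ contains a non-abelian group of upper unitriangular matrices. Then $m_\Gamma$ takes the value $\log\beta$ for every real algebraic $\beta\geq1$, and $\lambda(\Gamma)=0$. In particular this holds for $\mathrm{SL}_d(\Z)$ when $d\geq3$.
\end{theorem}

\begin{proof}
Let $N$ be such a subgroup. It is nilpotent and non-abelian, so we can choose $B$ in its second centre and $A\in N$ with $AB\neq BA$. Then $C=(AB)^{-1}BA$ is a non-trivial central element of $N$, and $(x,y,z)\mapsto(A,B,C)$ defines a homomorphism $\iota:H\to\Gamma$. For $p\geq d$, the $p$th power of a unitriangular matrix is the identity mod $p$, so $\iota$ induces a map $H_p\to\Gamma_p$. For large $p$ we have $C\not\equiv I\bmod p$. The map is then injective, since every non-trivial normal subgroup of $H_p$ contains $z$. Restricting the regular representation of $\Gamma_p$ to $H_p$ gives
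$$ M_{\Gamma_p}(\iota F)=M_{H_p}(F)^{|\Gamma_p|/p^3}. $$
Thus $m_{\Gamma_p}(\iota F)=m_{H_p}(F)$ for all large $p$, and Theorem~\ref{main} applies.
\end{proof}

A non-trivial abelian group $\Gamma$ of unitriangular integer matrices is isomorphic to some $\Z^r$. The matrix logarithms of a basis remain linearly independent mod $p$ for large $p$, so that $\Gamma_p\cong\Z_p^r$. By \cite{Dimitrov}, $m_\Gamma$ is the Mahler measure in $r$ variables. Such measures are limits of one-variable measures \cite{Lawton}, so $\lambda(\Gamma)=\lambda(\Z)$. Thus a non-trivial group of unitriangular integer matrices has $\lambda(\Gamma)>0$ exactly when it is abelian and the classical measure has a gap.

\subsection{Periodic points and torsion}

When it is non-zero, $|M_{H_p}(F)|$ is the order of $\Z[H_p]/\Z[H_p]F$. It therefore counts the points of the compact dual of $\Z[H]/\Z[H]F$ that are fixed by the kernel of $H\to H_p$. It also measures torsion in homology. Take the wedge of the Heisenberg nilmanifold with a $4$-sphere. Its fourth homotopy group is $\Z[H]$, so we can attach a $5$-cell along $F$. The cover of the resulting complex with deck group $H_p$ has fourth homology group of order $|M_{H_p}(F)|$.

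By Theorem~\ref{main}, every real algebraic number $\beta\geq1$ is the exponential growth rate, relative to the index $p^3$, of the periodic points of a principal algebraic action of $H$. It is likewise the growth rate of the homology torsion in the prime level congruence covers of a finite complex.

\subsection{Two open questions}

We have proved that the limit \eqref{defmH} exists for the polynomials constructed here. We do not know whether it exists for every $F$ with $F(1,1,1)\neq0$. Nor do we know whether the positive values of $h$ on $\Z[H]$ are bounded away from zero. A gap for $h$ would imply one for the classical measure, and Theorem~\ref{entropy} shows that the polynomials $F_{P,1}$ with $P\in\Z[T]$ give no new values of $h$.

\end{document}
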